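\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\ck}{^{\vee}}
\newcommand{\tR}{{\widetilde R}}
\newcommand{\tbeta}{\tilde\beta}
\newcommand{\Csub}{\mathcal C_{\mathrm{sub}}}
\newcommand{\Cpre}{\mathcal C_{\mathrm{pre}}}
\newcommand{\env}{\operatorname{env}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\hs}[4]{[{#1}{#2}{#3}{#4}]}

\begin{document}

\title[Coxeter necklaces of generalized permutohedra]{Coxeter necklaces of generalized permutohedra: the Lam--Postnikov conjecture}
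\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam and Postnikov associated a cone of $(W,c)$-prepolypositroids to a Weyl group $W$ and a Coxeter element $c$, and conjectured that the cone of $W$-submodular functions projects onto it.
We disprove the conjecture and decide it for every irreducible root system: the projection is surjective in types $A$, $B$, $C$ and $G_2$, and in no other type.
The counterexamples come from two lattice pentagons, one in type $D_4$ and one in type $F_4$, each separated from the image of the projection by an explicit linear inequality.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{intro sec}
In \cite{LP}, Lam and Postnikov introduced polypositroids, the polytopes that are both generalized permutohedra and alcoved polytopes.
They parametrized polypositroids by certain closed polygonal paths called Coxeter necklaces, and then extended the definitions to an arbitrary Weyl group $W$ with a Coxeter element $c$.
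In that generality, a Coxeter necklace still determines a polytope, called a $(W,c)$-prepolypositroid, but this polytope need not be a generalized $W$-permutohedron.
On the other hand, every generalized $W$-permutohedron has a Coxeter necklace, obtained by following its edges along the word $c^h$, where $h$ is the Coxeter number.
Lam and Postnikov conjectured that every Coxeter necklace arises in this way.

In this paper, we show that the conjecture is false and find all of the types in which it holds.
The obstruction is already visible in a small example.

Consider the root system of type $D_4$, with roots $\pm e_i\pm e_j$, and the Coxeter element $c(x_1,x_2,x_3,x_4)=(-x_3,x_1,x_2,-x_4)$.
The closed path through the points
\begin{gather*}
p_1=(1,0,0,1),\qquad p_2=(0,1,0,1),\qquad p_3=(-1,0,0,1),\\
p_4=(0,0,-1,1),\qquad p_5=(1,0,-1,0)
\end{gather*}
is a Coxeter necklace (see Section~\ref{D4 sec}).
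Suppose it is the necklace of a polytope $Q$ whose edges are all parallel to roots.
Then $Q$ contains the five points and satisfies the inequalities of the corresponding prepolypositroid, among which are
\begin{align*}
&\text{(a) } x_2\ge0, && \text{(e) } {-x_1+x_2+x_3+x_4\le2},\\
&\text{(b) } x_3\le0, && \text{(f) } {-x_1-x_2-x_3+x_4\le2},\\
&\text{(c) } x_1+x_2\le1, && \text{(g) } {-x_1+x_2+x_3-x_4\le0},\\
&\text{(d) } x_1+x_2-x_3+x_4\le2, && \text{(h) } {-x_1-x_2-x_3-x_4\le0}.
\end{align*}
Equality holds in (a) and (b) at $p_1$ and $p_3$.
The only roots parallel to the plane $x_2=x_3=0$ are $\pm e_1\pm e_4$, so the face of $Q$ in this plane is a rectangle with sides in these directions.
Since it contains $p_1$ and $p_3$, it also contains $q=(0,0,0,2)$.
The same reasoning, applied to (c), (d) and the points $p_2,p_5$, puts $p_6=(0,1,-1,0)$ in $Q$.
Applied to (g), (h) and the points $p_3,p_6$, it puts $q'=(-1,1,-1,1)$ in $Q$.
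Now equality holds in (d), (e) and (f) at both $q$ and $q'$, and these three equations define a line.
Thus $Q$ has an edge parallel to $q-q'=(1,-1,1,1)$, which is not a multiple of a root.

To state the results precisely, let $R$ be an irreducible crystallographic root system with Weyl group $W$, and let $\tR=(1-c)^{-1}R$ be the set of twisted roots.
Each twisted root is in the $W$-orbit of a fundamental weight.
Let $\Csub$ be the cone of $W$-submodular functions on these orbits, and let $\Cpre\subset\RR^{\tR}$ be the cone of $(W,c)$-prepolypositroids.
(The definitions are in Section~\ref{background sec}.)
By \cite[Theorem~17.1]{LP}, restriction to $\tR$ defines a linear map $\pi:\Csub\to\Cpre$.

\begin{conjecture}[Lam and Postnikov {\cite[Sections~1.2 and~17]{LP}}]\label{LP conj}
The map $\pi$ is surjective.
\end{conjecture}

Our main result is the following.

\begin{theorem}\label{main thm}
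Let $R$ be an irreducible crystallographic root system and let $c$ be any Coxeter element of its Weyl group.
The map $\pi:\Csub\to\Cpre$ is surjective if and only if $R$ is of type $A_n$, $B_n$, $C_n$ or $G_2$.
\end{theorem}

The twisted alcoved envelope of a polytope $Q$ is the smallest polytope containing $Q$ that is defined by inequalities with normal vectors in $\tR$.
Conjecture~\ref{LP conj} says that every prepolypositroid is the envelope of a generalized $W$-permutohedron.
The pentagon above is very degenerate, but the failure persists for generic polytopes.

\begin{cor}\label{generic cor}
Suppose $R$ is of type $D_n$ with $n\ge4$, or of type $E_6$, $E_7$, $E_8$ or $F_4$.
There is a nonempty open subset of $\RR^{\tR}$, contained in $\Cpre$, each point of which defines a simple polytope with $|R|$ facets that is not the twisted alcoved envelope of any generalized $W$-permutohedron.
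\end{cor}

The closest earlier work is \cite{LP} itself.
Lam and Postnikov prove the conjecture in type $A$, and the positive half of Theorem~\ref{main thm} follows from their result by a standard folding argument and a direct check in rank two.
They also give a prepolypositroid of type $D_4$ that is not a generalized $W$-permutohedron.
That example does not decide the conjecture, which allows the generalized $W$-permutohedron to be strictly smaller than its envelope.
The negative half of Theorem~\ref{main thm} must exclude all of these smaller polytopes as well.

It is instructive to compare the conjecture with what is known about half of a necklace.
When $c$ is bipartite, the first half of $c^h$ is a reduced word for the longest element of $W$, and the second half runs, up to commutations, through the antipodal chambers.
Along either half alone, the edge lengths of a generalized $W$-permutohedron can be prescribed freely.
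One can use Mirkovi\'c--Vilonen polytopes~\cite{Kamnitzer} or, in simply laced types, the generalized associahedra of \cite{ABHY}.
Conjecture~\ref{LP conj} asserts that the two halves can be prescribed simultaneously whenever they join up into a closed path.
Theorem~\ref{main thm} shows that in types $D$, $E$ and $F$ there are further linear constraints linking the two halves.

Section~\ref{background sec} contains the definitions and a reformulation of the conjecture in terms of edge lengths.
In Section~\ref{change sec}, we show that surjectivity passes to parabolic subsystems, and from type $A$ to types $B$ and $C$.
The counterexamples are in Section~\ref{rank four sec}, where we also finish the proofs of Theorem~\ref{main thm} and Corollary~\ref{generic cor}.
Every calculation in the paper can be checked by hand.

\section{Background}\label{background sec}

\subsection{Generalized permutohedra}\label{perm sec}
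Throughout, $R$ is a finite, reduced, irreducible, crystallographic root system spanning an $n$-dimensional Euclidean space $V$ with inner product $(\cdot,\cdot)$.
The co-root of $\beta\in R$ is $\beta\ck=2\beta/(\beta,\beta)$.
We write $\alpha_1,\ldots,\alpha_n$ for the simple roots, $s_1,\ldots,s_n$ for the simple reflections, and $\omega_1,\ldots,\omega_n$ for the fundamental weights, so that $(\omega_i,\alpha_j\ck)=\delta_{ij}$.
For $i\ne j$, set $b_{ij}=-(\alpha_i,\alpha_j\ck)\ge0$.
Then
\begin{equation}\label{wall eq}
\omega_i+s_i\omega_i=\sum_{j\ne i}b_{ij}\,\omega_j.
\end{equation}

Let $D$ be the nonnegative span of the fundamental weights.
The \newword{chambers} are the cones $wD$ for $w\in W$.
They are the maximal cones of a complete simplicial fan, and each ray of this fan contains exactly one element of $\Omega=\bigcup_iW\omega_i$.
Thus every vector in $V$ has a unique expression as a positive combination of elements of $\Omega$ lying in a common chamber.

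A \newword{generalized $W$-permutohedron} is a nonempty polytope $Q\subset V$ all of whose edges are parallel to roots.
Equivalently, its support function $f_Q(x)=\max_{q\in Q}(q,x)$ is linear on each chamber.
A function $f:\Omega\to\RR$ is \newword{$W$-submodular} if
\[f(w\omega_i)+f(ws_i\omega_i)\ge\sum_{j\ne i}b_{ij}\,f(w\omega_j)\qquad\text{for all $w\in W$ and all $i$}.\]
These functions form a polyhedral cone $\Csub$.
They are exactly the restrictions to $\Omega$ of the support functions of generalized $W$-permutohedra.
See \cite{ACEP} for these facts.

The following two lemmas produce all of the inequalities that we need.

\begin{lemma}\label{convex lem}
Let $f$ be the support function of a generalized $W$-permutohedron.
If $x_1+\cdots+x_p=y_1+\cdots+y_q$ and the vectors $y_1,\ldots,y_q$ lie in a common chamber, then $f(x_1)+\cdots+f(x_p)\ge f(y_1)+\cdots+f(y_q)$.
\end{lemma}
\begin{proof}
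The function $f$ is subadditive, and it is additive on each chamber.
\end{proof}

\begin{lemma}\label{chamber lem}
If $x\in W\omega_i$ and $y\in W\omega_j$ satisfy $(x,y)=(\omega_i,\omega_j)$, then $x$ and $y$ lie in a common chamber.
\end{lemma}
\begin{proof}
For each $w\in W$, the vector $\omega_j-w\omega_j$ is a nonnegative combination of simple roots.
Therefore $(\omega_i,\omega_j)$ is the largest inner product between an element of $W\omega_i$ and an element of $W\omega_j$.
If a root $\beta$ had $(x,\beta)>0>(y,\beta)$, then $(x,s_\beta y)=(x,y)-(y,\beta\ck)(x,\beta)$ would be larger.
So there is no such root.
It follows that, for small $\varepsilon>0$, any chamber containing $x+\varepsilon y$ contains both $x$ and~$y$.
\end{proof}

\subsection{Twisted roots and prepolypositroids}\label{pre sec}
A \newword{Coxeter element} is a product of the simple reflections in some order.
Given a Coxeter element $c$, we number the simple reflections so that $c=s_1\cdots s_n$.
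We call $c$ \newword{bipartite} if the numbering can be chosen so that, for some $r$, the reflections $s_1,\ldots,s_r$ commute pairwise, as do $s_{r+1},\ldots,s_n$.
For bipartite $c$, we always use such a numbering.
Bipartite Coxeter elements exist because the Dynkin diagram is a tree.

We use the following classical facts, for which see \cite[Chapter~V, \S6 and its exercises, and Chapter~VI, \S1.11]{Bourbaki} and \cite{Steinberg}.
All Coxeter elements are conjugate in $W$.
Their common order $h$ satisfies $nh=|R|$, and $1-c$ is invertible.
The roots
\[\beta_i^k=c^ks_1\cdots s_{i-1}\alpha_i\qquad(1\le i\le n,\quad k\in\mathbb Z/h\mathbb Z)\]
list every element of $R$ exactly once.
If $c$ is bipartite, then the first $N=|R|/2$ letters of $(s_1\cdots s_n)^h$ form a reduced word for the longest element of $W$.

Write $\gamma_i^k=c^k\omega_i$.
(Here and below, the superscript on $\beta$, $\gamma$, $a$ or $m$ is an index, read modulo $h$.)
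Since $c\omega_i=s_1\cdots s_i\omega_i$, we have $\gamma_i^k-\gamma_i^{k+1}=\beta_i^k$.
Thus the vectors $\gamma_i^k$ are distinct, and they are exactly the \newword{twisted roots}, the elements of $\tR=(1-c)^{-1}R$.
For $\beta\in R$, we write $\tbeta$ for $(1-c)^{-1}\beta$.

The element $w=c^ks_1\cdots s_{i-1}$ sends $\omega_j$ to $\gamma_j^{k+1}$ for $j<i$ and to $\gamma_j^k$ for $j\ge i$, and $ws_i\omega_i=\gamma_i^{k+1}$.
Applying $w$ to \eqref{wall eq}, we obtain
\begin{equation}\label{mesh eq}
\gamma_i^k+\gamma_i^{k+1}=\sum_{j<i}b_{ij}\,\gamma_j^{k+1}+\sum_{j>i}b_{ij}\,\gamma_j^k,
\end{equation}
and the weights on the right side all lie in the chamber $wD$.
Given a function $a:\tR\to\RR$, write $a_i^k$ for $a(\gamma_i^k)$, and define the \newword{slack} of $a$ at $\beta=\beta_i^k$ to be
\begin{equation}\label{slack eq}
m_\beta(a)=m_i^k(a)=a_i^k+a_i^{k+1}-\sum_{j<i}b_{ij}\,a_j^{k+1}-\sum_{j>i}b_{ij}\,a_j^k.
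\end{equation}
The cone $\Cpre$ of \cite{LP} consists of the functions $a$ with $m_\beta(a)\ge0$ for all $\beta\in R$.
For $a\in\Cpre$, the corresponding \newword{$(W,c)$-prepolypositroid} is
\[P(a)=\set{x\in V:(x,\gamma)\le a(\gamma)\text{ for all }\gamma\in\tR}.\]

Suppose $Q$ is a generalized $W$-permutohedron and $a$ is the restriction of $f_Q$ to $\tR$.
We write $m_\beta(Q)$ for $m_\beta(a)$, and $\env(Q)$ for $P(a)$, which is the \newword{twisted alcoved envelope} of $Q$.
Since $f_Q$ is linear on the chamber containing the right side of \eqref{mesh eq}, and since $c\tbeta=\tbeta-\beta$, we have
\begin{equation}\label{slack Q}
m_\beta(Q)=f_Q(\tbeta)+f_Q(\tbeta-\beta)-f_Q(2\tbeta-\beta).
\end{equation}
This is nonnegative, so restriction to $\tR$ defines the map $\pi:\Csub\to\Cpre$ of Conjecture~\ref{LP conj}.

\begin{lemma}\label{conj lem}
Suppose $c$ and $c'=ucu^{-1}$ are Coxeter elements, with $u\in W$.
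Then $u$ carries the twisted roots, the cone $\Cpre$, the prepolypositroids and the image of $\pi$ for $c$ to the corresponding objects for $c'$.
In particular, the surjectivity of $\pi$ does not depend on $c$.
\end{lemma}
\begin{proof}
We have $(1-c')^{-1}u\beta=u(1-c)^{-1}\beta$.
The right side of \eqref{mesh eq} is the unique expression for $\tbeta+c\tbeta$ as a positive combination of elements of $\Omega$ in a common chamber.
Since $u$ permutes $\Omega$ and the chambers, the slack of $a$ at $\beta$ for $c$ equals the slack of $a\circ u^{-1}$ at $u\beta$ for $c'$.
Finally, $u$ permutes the generalized $W$-permutohedra.
\end{proof}

We say that $R$ has the \newword{extension property} if $\pi$ is surjective.
The following theorem is due to Lam and Postnikov \cite[Sections~4 and~17]{LP}.
They work with the long cycle, which suffices by Lemma~\ref{conj lem}.

\begin{theorem}\label{type A}
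The root systems of type $A$ have the extension property.
\end{theorem}

\subsection{Necklaces and balanced arrays}\label{necklace sec}
The correspondence between prepolypositroids, necklaces and balanced arrays is established in \cite{LP}.
We include short proofs of the parts that we use, in our normalization.

For $0\le p\le nh$, let $w_p$ be the product of the first $p$ letters of $(s_1\cdots s_n)^h$.
The weights $w_p\omega_1,\ldots,w_p\omega_n$ are twisted roots and form a basis of $V$.
Given $a:\tR\to\RR$, let $v_p$ be the point with $(v_p,w_p\omega_j)=a(w_p\omega_j)$ for all $j$.
Then $v_{nh}=v_0$.
When $a\in\Cpre$, we call the closed path $v_0,v_1,\ldots,v_{nh}$ the \newword{Coxeter necklace} of $a$.
If $a$ is the restriction of $f_Q$, then $f_Q(x)=(v_p,x)$ on $w_pD$, so each $v_p$ is a vertex of $Q$.

A \newword{balanced array} is a family $(m_\beta)_{\beta\in R}$ of nonnegative real numbers such that $\sum_{\beta\in R}m_\beta\beta\ck=0$.

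\begin{proposition}\label{balanced prop}
\leavevmode
\begin{enumerate}
\item\label{step} If $p=kn+i$ with $1\le i\le n$ and $\beta=\beta_i^k$, then $v_{p-1}-v_p=m_\beta(a)\beta\ck$.
\item\label{onto} The linear map $a\mapsto(m_\beta(a))_{\beta\in R}$ sends $\Cpre$ onto the set of balanced arrays. Its kernel consists of the restrictions to $\tR$ of linear functions.
\item\label{crit} $R$ has the extension property if and only if every balanced array equals $(m_\beta(Q))_{\beta\in R}$ for some generalized $W$-permutohedron $Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $w=w_{p-1}$, so that $w_p=ws_i$ and $\beta=w\alpha_i$.
The vector $v_{p-1}-v_p$ is orthogonal to $w\omega_j$ for $j\ne i$, so it is a multiple of $\beta\ck$.
Since $(\beta\ck,\gamma_i^k)=1$, the coefficient is $a_i^k-(v_p,\gamma_i^k)$.
Pairing \eqref{mesh eq} with $v_p$ shows that this equals $m_\beta(a)$, proving \eqref{step}.

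Summing \eqref{step} over $p$ gives $\sum_\beta m_\beta(a)\beta\ck=0$.
Also by \eqref{step}, all slacks vanish if and only if all of the $v_p$ coincide, which happens if and only if $a$ is linear.
Thus the map $\RR^{\tR}\to\RR^R$ has an $n$-dimensional kernel, and its image is contained in the subspace $\sum m_\beta\beta\ck=0$ of codimension $n$.
Since $|\tR|=|R|$, the image is this entire subspace, and \eqref{onto} follows.
Translating $Q$ adds an arbitrary linear function to $f_Q$, so \eqref{crit} follows from \eqref{onto}.
\end{proof}

\begin{lemma}\label{width lem}
Suppose $c$ is bipartite and $Q$ is a generalized $W$-permutohedron.
Then for each $i$,
\[f_Q(\omega_i)+f_Q(-\omega_i)=\sum_{\beta>0}m_\beta(Q)\,(\beta\ck,\omega_i).\]
\end{lemma}
\begin{proof}
The first $N$ letters of $(s_1\cdots s_n)^h$ form a reduced word for the longest element.
Thus $w_ND=-D$, and the roots occurring in Proposition~\ref{balanced prop}\eqref{step} for $1\le p\le N$ are exactly the positive roots.
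The left side is $(v_0-v_N,\omega_i)$, and $v_0-v_N=\sum_{\beta>0}m_\beta(Q)\beta\ck$.
\end{proof}

\begin{lemma}\label{tight lem}
If $a\in\Cpre$, then $P(a)$ is a nonempty polytope and $a$ is the restriction to $\tR$ of its support function.
\end{lemma}
\begin{proof}
By Lemma~\ref{conj lem}, we may assume that $c$ is bipartite.
As in the previous proof, the roots occurring in Proposition~\ref{balanced prop}\eqref{step} are positive for $p\le N$, and hence negative for $p>N$.
So $(v_p,\omega_i)$ weakly decreases for $0\le p\le N$ and weakly increases for $N\le p\le2N$.
Its maximum is therefore $(v_0,\omega_i)=a(\omega_i)$.
The function $a\circ c^k$ is also in $\Cpre$, and its necklace consists of the points $c^{-k}v_p$.
We conclude that $\max_p(v_p,\gamma)=a(\gamma)$ for every $\gamma\in\tR$.
Thus the necklace lies in $P(a)$ and touches each defining hyperplane.
Finally, $P(a)$ is bounded because $\tR$ spans $V$ and equals $-\tR$.
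\end{proof}

\section{Changing the root system}\label{change sec}
In this section, we prove two results that transfer the extension property from one root system to another.
Together they reduce Theorem~\ref{main thm} to types $D_4$ and $F_4$.

\subsection{Parabolic subsystems}\label{para sec}
Let $J$ be the vertex set of a connected subdiagram of the Dynkin diagram.
Write $V_J$ for the span of $\set{\alpha_j:j\in J}$, write $R_J=R\cap V_J$, and let $W_J$ be the Weyl group of $R_J$.
Let $c_J$ be the Coxeter element of $W_J$ obtained from $s_1\cdots s_n$ by deleting the letters not indexed by $J$, considered as an operator on $V_J$.
Let $\pr_J$ be the orthogonal projection onto $V_J$.

\begin{lemma}\label{restrict lem}
If $x\in V_J$, then $\pr_J(1-c)^{-1}x=(1-c_J)^{-1}x$.
\end{lemma}
\begin{proof}
For any $y\in V$, a telescoping sum gives $y-s_1\cdots s_{j-1}y=\sum_{i<j}(y,\alpha_i\ck)\beta_i^0$.
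Taking $y=\alpha_j$, we get $\alpha_j=\beta_j^0+\sum_{i<j}(\alpha_j,\alpha_i\ck)\beta_i^0$.
Since $(1-c)^{-1}\beta_i^0=\omega_i$,
\[(1-c)^{-1}\alpha_j=\omega_j+\sum_{i<j}(\alpha_j,\alpha_i\ck)\,\omega_i.\]
The projection $\pr_J$ sends $\omega_i$ to the corresponding fundamental weight of $R_J$ if $i\in J$, and to zero otherwise.
For $j\in J$, it therefore takes this formula to the same formula for $(1-c_J)^{-1}\alpha_j$.
\end{proof}

\begin{proposition}\label{para prop}
If $R$ has the extension property, then so does $R_J$.
\end{proposition}
\begin{proof}
By Lemma~\ref{conj lem}, we may take $c$ to be bipartite.
Let $(m_\beta)_{\beta\in R_J}$ be a balanced array for $R_J$, and extend it by zero to a balanced array for $R$.
By Proposition~\ref{balanced prop}\eqref{crit}, there is a generalized $W$-permutohedron $Q$ with $m_\beta(Q)=m_\beta$ for all $\beta\in R$.

If $i\notin J$, then $(\beta\ck,\omega_i)=0$ for all $\beta\in R_J$.
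Lemma~\ref{width lem} then says that $(\cdot,\omega_i)$ is constant on $Q$.
After translating $Q$, which does not change its slacks, we may assume that $Q\subset V_J$.
The edges of $Q$ are parallel to roots in $R\cap V_J$, so $Q$ is a generalized $W_J$-permutohedron.
Moreover, $f_Q=f_Q\circ\pr_J$.

For $\beta\in R_J$, Lemma~\ref{restrict lem} shows that $\pr_J$ takes the three vectors $\tbeta$, $\tbeta-\beta$ and $2\tbeta-\beta$ in \eqref{slack Q} to the corresponding vectors for $(R_J,c_J)$.
Thus the slack of $Q$ at $\beta$, computed for $(R_J,c_J)$, is also $m_\beta$.
Now Proposition~\ref{balanced prop}\eqref{crit} applies to $R_J$.
\end{proof}

\subsection{Types $B$, $C$ and $G_2$}\label{fold sec}

\begin{proposition}\label{fold prop}
The root systems of types $B_n$, $C_n$ and $G_2$ have the extension property.
\end{proposition}
\begin{proof}
In rank two, the elements $w_1,\ldots,w_{2h}$ exhaust $W$.
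So $\tR=\Omega$, and the inequalities defining $\Cpre$ are the inequalities defining $\Csub$.
This settles type $G_2$.

For types $B_n$ and $C_n$, we fold a root system $\widehat R$ of type $A_{2n-1}$.
Its ambient space is $\widehat V=\set{x\in\RR^{2n}:\sum x_i=0}$, and we put a hat on all objects belonging to $\widehat R$, with the vertices of the diagram numbered along the path.
The isometry $\sigma(x_1,\ldots,x_{2n})=(-x_{2n},\ldots,-x_1)$ exchanges $\widehat\omega_i$ and $\widehat\omega_{2n-i}$.
Let $V$ be its fixed space, and let $\pr=(1+\sigma)/2$ be the orthogonal projection onto $V$.
The elements $s_i=\widehat s_i\widehat s_{2n-i}$ for $i<n$ and $s_n=\widehat s_n$ commute with $\sigma$ and generate the group $W$ of signed permutations of the first $n$ coordinates of $V$.
Let $R\subset V$ be a root system of type $B_n$ or $C_n$ with these simple reflections.
Its chambers are the cones $w\widehat D\cap V$ for $w\in W$.
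The vector $\pr\widehat\omega_i$ is a positive multiple of $\omega_{\bar\imath}$, where $\bar\imath=\min(i,2n-i)$.
The element $c=s_1\cdots s_n$ is a Coxeter element for both $R$ and $\widehat R$.

Let $a$ be in the cone $\Cpre$ for $R$, and extend $a$ homogeneously to positive multiples of twisted roots.
Define $\widehat a(\gamma)=a(\pr\gamma)$ for each twisted root $\gamma=c^k\widehat\omega_i$ of $\widehat R$.
Consider the relation \eqref{mesh eq} for $\widehat R$ whose left side is $c^k\widehat\omega_i+c^{k+1}\widehat\omega_i$.
A neighbor $j$ of $i$ precedes $i$ in $c$ exactly when $\bar\jmath<\bar\imath$.
So $\pr$ takes this relation to one that expresses a positive multiple of $\gamma_{\bar\imath}^k+\gamma_{\bar\imath}^{k+1}$ in terms of the weights on the right side of \eqref{mesh eq} for $R$.
Those weights are linearly independent, so the projected relation is a positive multiple of \eqref{mesh eq}.
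It follows that each slack of $\widehat a$ is a positive multiple of a slack of $a$, and hence is nonnegative.

By Theorem~\ref{type A}, there is a generalized $\widehat W$-permutohedron $\widehat Q$ whose support function $\widehat f$ extends $\widehat a$.
The support function of $Q=\pr\widehat Q$ is the restriction of $\widehat f$ to $V$, which is linear on the chambers of $W$.
Thus $Q$ is a generalized $W$-permutohedron.
For $\gamma=c^k\widehat\omega_i$, both $\gamma$ and $\sigma\gamma$ lie in the chamber $c^k\widehat D$, so
\[f_Q(\pr\gamma)=\tfrac12\bigl(\widehat f(\gamma)+\widehat f(\sigma\gamma)\bigr)=a(\pr\gamma).\]
Every twisted root of $R$ is a positive multiple of some $\pr\gamma$, so $f_Q$ extends $a$.
\end{proof}

\section{Types $D_4$ and $F_4$}\label{rank four sec}
The two counterexamples follow one pattern.
We write down five linear relations among weights and apply Lemma~\ref{convex lem} to each.
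The relations involve four weights outside $\tR$, and these cancel when the five inequalities are added.
What remains is an inequality that holds on the image of $\pi$, and we exhibit a point of $\Cpre$ that violates it.

In both cases $V=\RR^4$, with orthonormal basis $e_1,\ldots,e_4$, and $c=s_1s_2s_3s_4$.
A string of signs in brackets denotes a vector with entries $\pm\frac12$.
For example, $\hs+-++=\frac12(1,-1,1,1)$.

\subsection{Type $D_4$}\label{D4 sec}
Take $\alpha_1=e_1-e_2$, $\alpha_2=e_2-e_3$, $\alpha_3=e_3-e_4$ and $\alpha_4=e_3+e_4$.
Then $c(x_1,x_2,x_3,x_4)=(-x_3,x_1,x_2,-x_4)$ and $h=6$.
The twisted roots are listed in Table~\ref{D4 table}.

\begin{table}[ht]
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
k&0&1&2&3&4&5\\\hline
\gamma_1^k&e_1&e_2&e_3&-e_1&-e_2&-e_3\\
\gamma_2^k&e_1+e_2&e_2+e_3&e_3-e_1&-e_1-e_2&-e_2-e_3&e_1-e_3\\
\gamma_3^k&\hs+++-&\hs-+++&\hs--+-&\hs---+&\hs+---&\hs++-+\\
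\gamma_4^k&\hs++++&\hs-++-&\hs--++&\hs----&\hs+--+&\hs++--
\end{array}\]
\caption{The twisted roots in type $D_4$}\label{D4 table}
\end{table}

\begin{lemma}\label{D4 ineq}
In type $D_4$, every $a$ in the image of $\pi$ satisfies
\begin{equation}\label{D4 eq}
a_1^2+a_1^4+2a_2^0+a_3^1+a_3^3+a_3^5+a_4^1+a_4^3\ \ge\ a_1^0+a_1^1+a_1^3+a_4^0+a_4^2+a_4^5.
\end{equation}
\end{lemma}
\begin{proof}
Let $a$ be the restriction of the support function $f$ of a generalized $W$-permutohedron.
From Table~\ref{D4 table}, we read off the relations
\begin{align*}
\gamma_3^1+\gamma_3^3+\gamma_3^5&=e_4+\hs-+-+,\\
e_4+\gamma_1^2+\gamma_1^4&=\gamma_4^2+\hs+-++,\\
\hs+-+++\gamma_2^0&=\gamma_1^0+\gamma_4^0,\\
\hs-+-++\gamma_4^1+\gamma_4^3&=\gamma_1^3+\hs-+--,\\
\hs-+--+\gamma_2^0&=\gamma_1^1+\gamma_4^5.
\end{align*}
The orbit $W\omega_1$ consists of the vectors $\pm e_i$.
The orbits $W\omega_3$ and $W\omega_4$ consist of the bracketed vectors with an odd and an even number of minus signs, respectively.
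On each right side, the two vectors lie in different orbits among these three and have inner product $\frac12$.
Since $(\omega_i,\omega_j)=\frac12$ for distinct $i,j\in\set{1,3,4}$, Lemma~\ref{chamber lem} puts the two vectors in a common chamber.

Apply Lemma~\ref{convex lem} to each relation and add.
The values of $f$ at $e_4$, $\hs-+-+$, $\hs+-++$ and $\hs-+--$ each occur once on either side.
Canceling them leaves \eqref{D4 eq}.
\end{proof}

\begin{proposition}\label{D4 prop}
The root system of type $D_4$ does not have the extension property.
\end{proposition}
\begin{proof}
In this type, \eqref{slack eq} reads
\begin{align*}
m_1^k&=a_1^k+a_1^{k+1}-a_2^k,&m_2^k&=a_2^k+a_2^{k+1}-a_1^{k+1}-a_3^k-a_4^k,\\
m_3^k&=a_3^k+a_3^{k+1}-a_2^{k+1},&m_4^k&=a_4^k+a_4^{k+1}-a_2^{k+1}.
\end{align*}
Define $a$ by the array on the left below. Its slacks are shown on the right.
\[\renewcommand{\arraystretch}{1.2}
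\begin{array}{c|cccccc}
k&0&1&2&3&4&5\\\hline
a_1^k&1&1&0&1&0&1\\
a_2^k&1&1&1&1&1&2\\
a_3^k&0&1&0&1&1&1\\
a_4^k&1&0&1&0&1&1
\end{array}
\qquad\qquad
\begin{array}{c|cccccc}
k&0&1&2&3&4&5\\\hline
m_1^k&1&0&0&0&0&0\\
m_2^k&0&1&0&1&0&0\\
m_3^k&0&0&0&1&0&0\\
m_4^k&0&0&0&0&0&1
\end{array}\]
The slacks are nonnegative, so $a\in\Cpre$.
The left side of \eqref{D4 eq} is $5$ and the right side is $6$, so $a$ is not in the image of $\pi$.
\end{proof}

The necklace of this function $a$ starts at $v_0=(1,0,0,1)$.
By Proposition~\ref{balanced prop}\eqref{step}, its nonzero steps are $e_2-e_1$, $-e_1-e_2$, $e_1-e_3$, $e_1-e_4$ and $e_3+e_4$, in that order.
This is the pentagon from the introduction.

\subsection{Type $F_4$}\label{F4 sec}
The long roots are the vectors $\pm e_i\pm e_j$, and the short roots are the vectors $\pm e_i$ and the sixteen bracketed vectors.
Take $\alpha_1=\hs+---$, $\alpha_2=e_4$, $\alpha_3=e_3-e_4$ and $\alpha_4=e_2-e_3$.
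The fundamental weights are
\[\omega_1=e_1,\qquad\omega_2=\tfrac12(3,1,1,1),\qquad\omega_3=(2,1,1,0),\qquad\omega_4=(1,1,0,0).\]
In particular, $W\omega_1$ is the set of short roots and $W\omega_4$ is the set of long roots.
We have $h=12$, and $c$ sends $e_1,e_2,e_3,e_4$ to $\hs++++$, $\hs-++-$, $\hs++--$, $\hs+-+-$, respectively.
The twisted roots $\gamma_i^k$ for $0\le k\le5$ are listed in Table~\ref{F4 table}, and the others are given by $\gamma_i^{k+6}=-\gamma_i^k$.

\begin{table}[ht]
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
k&\gamma_1^k&\gamma_2^k&\gamma_3^k&\gamma_4^k\\\hline
0&e_1&\frac12(3,1,1,1)&(2,1,1,0)&e_1+e_2\\
1&\hs++++&(1,1,1,0)&(1,2,1,0)&e_2+e_3\\
2&\hs+++-&\frac12(1,3,1,-1)&(0,2,1,-1)&e_2-e_4\\
3&e_2&\frac12(-1,3,1,-1)&(-1,2,0,-1)&e_2-e_1\\
4&\hs-++-&(-1,1,0,-1)&(-2,1,0,-1)&-e_1-e_4\\
5&\hs-+--&\frac12(-3,1,-1,-1)&(-2,0,-1,-1)&-e_1-e_3
\end{array}\]
\caption{Half of the twisted roots in type $F_4$}\label{F4 table}
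\end{table}

\begin{lemma}\label{F4 ineq}
In type $F_4$, every $a$ in the image of $\pi$ satisfies
\begin{multline}\label{F4 eq}
2a_1^0+a_1^1+2a_1^4+2a_1^8+2a_3^2+2a_3^7+a_4^3+a_4^7+2a_4^{11}\\
\ge\ 2a_1^9+a_1^{10}+2a_2^2+a_4^1+a_4^2+2a_4^6.
\end{multline}
\end{lemma}
\begin{proof}
Again let $a$ be the restriction of the support function $f$ of a generalized $W$-permutohedron.
Table~\ref{F4 table} gives the relations
\begin{align*}
\gamma_1^1+2\gamma_1^8+\gamma_4^3&=\hs-+-++(e_4-e_1),\\
\hs-+-++2\gamma_1^0+\gamma_4^7&=\gamma_1^{10}+(e_1-e_3),\\
(e_1-e_3)+2\gamma_3^2&=2\gamma_2^2+\gamma_4^2,\\
(e_4-e_1)+2\gamma_1^4+2\gamma_4^{11}&=2e_3+\gamma_4^1,\\
2e_3+2\gamma_3^7&=2\gamma_1^9+2\gamma_4^6.
\end{align*}
The two weights on the right side of the third relation lie in the chamber $c^2D$.
Each of the other right sides is a positive combination of a short root and a long root whose inner product is $1=(\omega_1,\omega_4)$.
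By Lemma~\ref{chamber lem}, these two roots lie in a common chamber.

Apply Lemma~\ref{convex lem} to each relation and add.
The terms $f(\hs-+-+)$, $f(e_4-e_1)$, $f(e_1-e_3)$ and $2f(e_3)$ each occur once on either side, and canceling them leaves \eqref{F4 eq}.
\end{proof}

\begin{proposition}\label{F4 prop}
The root system of type $F_4$ does not have the extension property.
\end{proposition}
\begin{proof}
Here \eqref{slack eq} reads
\begin{align*}
m_1^k&=a_1^k+a_1^{k+1}-a_2^k,&m_2^k&=a_2^k+a_2^{k+1}-a_1^{k+1}-a_3^k,\\
m_3^k&=a_3^k+a_3^{k+1}-2a_2^{k+1}-a_4^k,&m_4^k&=a_4^k+a_4^{k+1}-a_3^{k+1}.
\end{align*}
Define $a$ by the following array.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccccccccc}
k&0&1&2&3&4&5&6&7&8&9&10&11\\\hline
a_1^k&0&0&1&1&1&2&1&1&0&1&0&0\\
a_2^k&0&1&2&2&3&2&2&1&1&0&0&0\\
a_3^k&1&2&3&4&3&3&2&2&0&0&0&0\\
a_4^k&1&1&3&1&2&1&2&0&0&0&0&0
\end{array}\]
Then $m_1^5=m_1^9=m_3^{11}=m_4^1=m_4^5=1$ and all other slacks are zero, so $a\in\Cpre$.
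The left side of \eqref{F4 eq} is
\[0+0+2+0+6+4+1+0+0=13,\]
and the right side is $2+0+4+1+3+4=14$.
So $a$ is not in the image of $\pi$.
\end{proof}

The necklace in this case is the pentagon with vertices $(0,1,0,-1)$, $(0,1,-1,-2)$, $(-1,0,0,-1)$, $(-1,-1,1,-1)$ and $(0,0,0,0)$, in that order.

\subsection{The classification}\label{finish sec}
We can now assemble the proofs of the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{main thm}]
By Lemma~\ref{conj lem}, the choice of $c$ is irrelevant.
Types $A_n$, $B_n$, $C_n$ and $G_2$ have the extension property by Theorem~\ref{type A} and Proposition~\ref{fold prop}.
The Dynkin diagrams of types $D_n$ for $n\ge4$, $E_6$, $E_7$ and $E_8$ all have a subdiagram of type $D_4$.
These types fail to have the property by Propositions~\ref{para prop} and~\ref{D4 prop}.
The only remaining type is $F_4$, which fails by Proposition~\ref{F4 prop}.
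\end{proof}

\begin{proof}[Proof of Corollary~\ref{generic cor}]
The array with $m_\beta=1$ for all $\beta$ is balanced, so $\Cpre$ has nonempty interior by Proposition~\ref{balanced prop}\eqref{onto}.
Being a closed convex set, $\Cpre$ is the closure of its interior.
The image of $\pi$ is a polyhedral cone, hence closed, and by Theorem~\ref{main thm} it is not all of $\Cpre$.
Therefore the interior points of $\Cpre$ outside the image form a nonempty open set.
For each set of $n+1$ twisted roots, choose a nontrivial linear relation among them, and remove the hyperplane of functions $a$ whose values satisfy the same relation.
Let $U$ be the nonempty open set that remains, and let $a\in U$.

Subtracting a small positive constant from $a$ gives another point of $\Cpre$, whose polytope is nonempty by Lemma~\ref{tight lem} and lies in the interior of $P(a)$.
So $P(a)$ is full-dimensional.
Increasing any one value of $a$ slightly also gives a point of $\Cpre$, and by Lemma~\ref{tight lem} this changes the polytope.
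So each of the $|R|$ inequalities defines a facet.
By the choice of $U$, no $n+1$ facet hyperplanes have a common point, so $P(a)$ is simple.

Finally, suppose $P(a)=\env(Q)$ for a generalized $W$-permutohedron $Q$.
By Lemma~\ref{tight lem}, both $a$ and $f_Q$ agree on $\tR$ with the support function of this polytope.
Then $a$ is in the image of $\pi$, contrary to the choice of $U$.
\end{proof}

\begin{remark}\label{extreme rem}
The five edges of each pentagon span $\RR^4$ and so satisfy a unique linear relation up to scaling.
Thus each counterexample spans an extreme ray of the cone of balanced arrays.
The proof of Proposition~\ref{para prop} shows that the $D_4$ array, transported as in Lemma~\ref{conj lem} and extended by zero, is a counterexample in every type $D_n$ and $E_n$.
In every type where Conjecture~\ref{LP conj} fails, it therefore fails on a necklace with only five nonzero steps.
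\end{remark}

\begin{remark}\label{facet rem}
Theorem~\ref{main thm} decides when the image of $\pi$ equals $\Cpre$, but it does not describe the image in the other cases.
In particular, we do not claim that \eqref{D4 eq} and \eqref{F4 eq} define facets of the image, or that their symmetric copies are the only additional inequalities needed in rank four.
\end{remark}

\end{document}
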